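\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\reg}{reg}
\newcommand{\kk}{\Bbbk}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\C}{\mathscr C}
\newcommand{\HH}{\mathsf H}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ad}{A^{\circledast}}

\begin{document}
\title{Unbounded Koszul duality for semidirect products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Koszul duality of Greenstein and Mazorchuk for semidirect products extends to all complexes of all graded modules. The answer is a finiteness condition on the module algebra and its quadratic dual. It holds for every commutative Koszul algebra, and for every noetherian Koszul algebra with a balanced dualizing complex. Over a Hopf algebra of finite global dimension, such an algebra yields an equivalence between the homotopy category of injectives on one side and that of projectives on the other. The condition fails for a Koszul algebra with four generators, which has a module with finite Betti numbers and infinite regularity.
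\end{abstract}
\maketitle

\section{Introduction}

The derived equivalence between a Koszul algebra and its quadratic dual in \cite{BGS} concerns complexes which are bounded in two directions. Greenstein and Mazorchuk \cite[Theorem~4.5]{GM} extended it to the pair
\[
A=A_0\ltimes H,\qquad \Ad=H^!\rtimes A_0^{\mathrm{cop}},
\]
where $A_0$ is a bialgebra over a field $\kk$ and $H$ is a quadratic $A_0$-module algebra. They showed that $H$ is Koszul if and only if the Koszul functors identify a homotopy category of injective $A$-modules with a homotopy category of projective $\Ad$-modules. Their complexes are bounded as in \cite{BGS}, and the graded pieces must lie in a category $\C$ of $A_0$-modules with finite dimensional morphism spaces and no extensions.

Several unbounded forms of Koszul duality are known. Fl\o ystad \cite{Fl} obtains an equivalence after dividing each side by the acyclic complexes whose image under the Koszul functor is acyclic. Positselski \cite{P1,P2}, who allows an arbitrary base ring, compares a derived or semiderived category of modules with comodules or contramodules over the dual. Bellamy, Castellan and Goodbody \cite{BCG} identify the derived category with a quotient of the homotopy category of injectives over the dual; no quotient is needed when the global dimension is finite. Other boundedness conditions are treated in \cite{BHL}, and bounded derived categories in \cite{Y,Bo}. These results do not decide whether the equivalence between injectives and projectives survives without any bounds when both $H$ and $H^!$ have infinite global dimension.

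We answer this question. Our main result, Theorem~\ref{4.6}, concerns all complexes of all graded modules and involves no category $\C$. It says that the Koszul functors are equivalences between a coderived category of $A$ and a contraderived category of $\Ad$, for every $A_0$, if and only if $H$ is Koszul, $H$ is left \emph{tame} and $H^!$ is right tame. For a coherent algebra, tameness means that finitely presented modules have finite regularity. We prove both tameness conditions for all commutative Koszul algebras, whose duals need not be coherent, and for all noetherian Koszul algebras with a balanced dualizing complex. For these algebras, and for $A_0$ a Hopf algebra of finite global dimension such as $U(\mathfrak g)$, we obtain
\begin{equation}\label{eq:main}
\K(\Inj A)\simeq\K(\Proj\Ad)
\end{equation}
(Corollary~\ref{4.7}). To our knowledge this is new already for $A_0=\kk$.

For a general Koszul algebra the Koszul functors do not give an equivalence \eqref{eq:main}. Our counterexample comes from a module with finite Betti numbers and infinite regularity; the existence of such a module was left open by Yanagawa \cite[\S3]{Y}. Without tameness one can still enlarge the quadrant of bidegrees allowed in \cite{GM} to three quadrants (Proposition~\ref{4.3}). That statement contains the equivalence of \cite{GM}.

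Section~2 fixes notation and recalls the results we use. Tame algebras are studied in Section~3, and the duality is proved in Section~4. Section~5 contains applications and the counterexample.

\section{Generalities}

\subsection{}\label{2.1}
Modules over a graded algebra $\Lambda$ are $\mathbb Z$-graded left modules unless stated otherwise, and morphisms preserve degree. We write $\K(\Lambda)$, $\K(\Inj\Lambda)$ and $\K(\Proj\Lambda)$ for the homotopy categories of unbounded complexes of arbitrary, injective and projective modules, and $\D(\Lambda)$ for the derived category. The complex of morphisms is denoted by $\Hom^\bullet$.

The component of a complex $X$ in cohomological degree $p$ and internal degree $q$ is $X^p_q$. Put $\HH_n(X)=\HH^{-n}(X)$, $\sup X=\sup\{n:\HH_n(X)\ne0\}$ and
\[
\tau_nX=(0\to X^{-n}/dX^{-n-1}\to X^{-n+1}\to\cdots).
\]
A morphism $X\to Z$ in $\D(\Lambda)$ with $\sup Z\le n$ factors uniquely through $\tau_nX$. A complex $R$ is of \emph{finite type} if its terms are finitely generated free modules and $R^p=0$ for $p\gg0$. Its $\Lambda$-dual is denoted by $R^*$.

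\subsection{}\label{2.2}
Following Becker \cite{Be}, a complex $X$ is \emph{coacyclic} if $\Hom^\bullet(X,Q)$ is acyclic for every complex of injectives $Q$. It is \emph{contraacyclic} if $\Hom^\bullet(P,X)$ is acyclic for every complex of projectives $P$. We call $X$ \emph{weakly coacyclic} if $P\otimes_\Lambda X$ is acyclic for every complex $P$ of projective right modules, that is, if the graded $\kk$-dual of $X$ is contraacyclic.

Coacyclic complexes are weakly coacyclic, since the $\kk$-dual of a projective module is injective. Each of the three classes is thick, consists of acyclic complexes, and has the two-out-of-three property for short exact sequences of complexes. In particular, each contains all bounded acyclic complexes. We use the following facts.
\begin{enumerate}[(F1)]
\item Every complex $X$ admits a map $X\to Q$ with coacyclic cone and a map $P\to X$ with contraacyclic cone, where $Q$ has injective terms and $P$ has projective terms \cite{Be,PS}. Thus $\K(\Inj\Lambda)$ and $\K(\Proj\Lambda)$ are the quotients of $\K(\Lambda)$ by the coacyclic and the contraacyclic complexes.
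\item A complex of projectives $P$ is contractible if $L\otimes_\Lambda P$ is acyclic for every finitely presented right module $L$. Indeed, $P$ is then acyclic with flat cocycles, so \cite[Theorem~8.6]{N} applies, and one takes the degree zero part of a contraction.
\item If $\cdots\to Z_1\to Z_0\to0$ is an exact sequence of complexes of vector spaces, then its product totalization is acyclic.
\end{enumerate}

\subsection{}\label{2.3}
Until the end of Section~3, $\Lambda$ is a Koszul algebra with $\Lambda_0=\kk$ and $\dim\Lambda_1<\infty$. Let $\Q(\Lambda)\subset\D(\Lambda)$ be the full subcategory of those $X$ for which the spaces $\HH_n(X)_{n+a}$ are finite dimensional and vanish if $n\ll0$ or $a\ll0$. Such an $X$ has a minimal free resolution, and its \emph{regularity} is
\[
\reg X=\sup\{a:\Tor^\Lambda_n(\kk,X)_{n+a}\neq0\text{ for some }n\}.
\]
The duality of \cite{BGS}, in the form given in \cite[Theorem~2.2, Lemma~2.3]{Y}, is a contravariant equivalence $\mathbb D:\Q(\Lambda)\to\Q((\Lambda^!)^{\op})$ such that
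\begin{equation}\label{eq:swap}
\dim\Tor_n(\kk,X)_{n+a}=\dim\HH_a(\mathbb DX)_{n+a},\qquad
\dim\HH_n(X)_{n+a}=\dim\Tor_a(\kk,\mathbb DX)_{n+a}.
\end{equation}
In particular, $\mathbb D$ interchanges $\reg$ and $\sup$.

For a complex $E$ of free modules, let $\rho_cE^{-n}\subset E^{-n}$ be the direct summand generated by the elements of degree at most $n+c$. Then
\begin{equation}\label{eq:rows}
f(\rho_cE^{-n})\subset\rho_{c-e}E'^{-n-e}\quad\text{for every morphism } f:E^{-n}\to E'^{-n-e}.
\end{equation}
If $E$ is the minimal resolution of $X\in\Q(\Lambda)$, then $\rho_cE$ is a subcomplex of finite type, and $\reg X\le c$ if and only if $\rho_cE=E$.

\section{Tame algebras}

\subsection{}\label{3.1}
We say that $\Lambda$ is \emph{left tame} if, for every complex $R=(\cdots\to R^{-1}\to R^0\to0)$ of finite type, the augmentation $R\to\HH_0(R)$ factors in $\D(\Lambda)$ through an object of $\Q(\Lambda)$ of finite regularity. It is \emph{right tame} if $\Lambda^\op$ is left tame.

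Over a left tame algebra, a module with a resolution of finite type is a retract of an object of finite regularity, so it has finite regularity. It follows that a left coherent $\Lambda$ is left tame if and only if all finitely presented modules have finite regularity.

\begin{lem}
The algebra $\Lambda$ is left tame if and only if the map
\begin{equation}\label{eq:tame}
\varinjlim_c\Hom_{\K(\Lambda)}(R,\rho_cE)\longrightarrow\Hom_{\K(\Lambda)}(R,E)=\Hom_{\K(\Lambda)}(R,M)
\end{equation}
is bijective for every $R$ of finite type and every finitely presented module $M$ with minimal resolution $E$.
\end{lem}

\begin{proof}
Surjectivity of \eqref{eq:tame} implies tameness, since $\reg\rho_cE\le c$.

Let $\Lambda$ be left tame. A chain map $R\to M$ factors through the augmentation of the quotient $(\cdots\to R^{-1}\to R^0\to0)$ of $R$. Hence it factors, up to homotopy, through a minimal complex $Y$ with $Y=\rho_cY$ for some $c$. By \eqref{eq:rows}, a lift of $Y\to M$ to $E$ takes values in $\rho_cE$. This proves surjectivity.

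Suppose that $f:R\to\rho_cE$ becomes null-homotopic in $E$. Then the inclusion $\rho_cE\to E$ extends to the cone of $f$, which is of finite type. By surjectivity, this extension is homotopic to a map $g$ with values in some $\rho_{c'}E$, $c'\ge c$. By \eqref{eq:rows} the homotopy sends $\rho_cE$ into itself. So the inclusion $\rho_cE\to\rho_{c'}E$ is homotopic to the restriction of $g$, and its composition with $f$ is null-homotopic.
\end{proof}

\subsection{}\label{3.2}
The following stronger condition is easier to check and passes to the quadratic dual. We say that $\Lambda$ is \emph{left uniformly tame} if there are $d,r\ge0$ such that every morphism $Y\to M$ in $\Q(\Lambda)$ with $\reg Y\le0$ and $\sup M\le0$ factors in $\Q(\Lambda)$ as
\begin{equation}\label{eq:unif}
Y\longrightarrow K\longrightarrow Y'\longrightarrow M,\qquad \sup K\le d,\quad\reg Y'\le r.
\end{equation}

\begin{prop}
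\begin{enumerate}[{\rm(a)}]
\item $\Lambda$ is left uniformly tame if and only if $\Lambda^!$ is right uniformly tame.
\item If $\Lambda$ is left uniformly tame, then it is left tame.
\item If $\Lambda$ is left uniformly tame or left coherent, then every weakly coacyclic complex of $\Lambda$-modules is coacyclic.
\end{enumerate}
\end{prop}

\begin{proof}
The functor $\mathbb D$ reverses arrows and interchanges $\reg$ and $\sup$. It therefore turns \eqref{eq:unif} into the same condition with $d$ and $r$ interchanged. This proves (a).

Let $\Lambda$ be left uniformly tame, let $M$ be a finitely generated module with minimal resolution $E$, and put $K_c=\tau_d\rho_cE$. We claim that
\begin{equation}\label{eq:sandwich}
\text{the natural map $K_c\to K_{c+r}$ factors in $\D(\Lambda)$ through $\rho_{c+r}E$.}
\end{equation}
Apply \eqref{eq:unif}, with internal degrees shifted by $c$, to $\rho_cE\to M$. The first arrow factors through $K_c$, and the last one lifts to $\rho_{c+r}E$. We get morphisms $\rho_cE\to K_c\to\rho_{c+r}E$ whose composition becomes homotopic to the inclusion when viewed as a map to $E$. By \eqref{eq:rows} the homotopy takes values in $\rho_cE$. So the composition is homotopic to the inclusion $\rho_cE\to\rho_{c+r}E$, and applying $\tau_d$ gives \eqref{eq:sandwich}.

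For (b), take $M=\HH_0(R)$ and lift the augmentation to $f:R\to E$. Choose $c$ with $f(R^{-n})\subset\rho_cE^{-n}$ for $n\le d+1$. The augmentation then factors as $R\to\tau_dR\to K_c\to K_{c+r}\to M$, and \eqref{eq:sandwich} applies.

For (c), it suffices by (F1) to show that a weakly coacyclic complex of injectives $Q$ is contractible. For a complex $X$ with $X^p=0$ for $p\gg0$, put
\[
h(X)=\varinjlim_n\HH^*\Hom^\bullet(\tau_nX,Q).
\]
Bounded acyclic complexes are coacyclic, so $h$ inverts quasi-isomorphisms. If $X$ is bounded, then $h(X)=\HH^*\Hom^\bullet(X,Q)$. If $R$ is of finite type, then $h(R)=\HH^*(R^*\otimes_\Lambda Q)_0=0$.

Every cyclic module $M$ is quasi-isomorphic to the colimit of a sequence $K_0\to K_1\to\cdots$ of uniformly bounded complexes such that, for some fixed $r$, all the maps $h(K_{c+r})\to h(K_c)$ vanish. In the uniformly tame case this follows from \eqref{eq:sandwich}. In the coherent case we take the $K_c$ to be finitely presented modules, which have resolutions of finite type. Apply $\Hom^\bullet(-,Q)$ to the exact sequence
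\[
0\to\textstyle\bigoplus_cK_c\xrightarrow{\,1-\mathrm{shift}\,}\bigoplus_cK_c\to\varinjlim K_c\to0.
\]
The shift acts nilpotently on $\prod_ch(K_c)$, so $h(M)=0$. Taking for $M$ the shifts of $\Lambda$, we see that $Q$ is acyclic. It follows that $\operatorname{Ext}^1(M,Z)=0$ for every cyclic $M$ and every module of cocycles $Z$ of $Q$. By Baer's criterion the cocycles are injective, so $Q$ is contractible.
\end{proof}

\subsection{}\label{3.3}
For a right module $N$, let $t(N)$ be the submodule of elements annihilated by some $\Lambda_{\ge j}$. The derived functors $R^it$ are the local cohomology functors. Their use below is inspired by J\o rgensen's proof \cite{J} of the noncommutative version of the Avramov--Eisenbud theorem \cite{AE} on finiteness of regularity.

\begin{prop}
The algebra $\Lambda$ is left uniformly tame in each of the following cases:
\begin{enumerate}[{\rm(a)}]
\item $\Lambda$ has finite global dimension;
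\item $R^it=0$ for $i\gg0$, and each $R^it(\Lambda)$ vanishes in all sufficiently large degrees.
\end{enumerate}
\end{prop}

Condition (b) is classical for commutative algebras. By \cite[Theorem~6.3]{VdB} it holds for every noetherian algebra with a balanced dualizing complex: for such an algebra $t$ has finite cohomological dimension, and the graded duals of the $R^it(\Lambda)$ are finitely generated.

\begin{proof}
Let $Y\to M$ be as in \S\ref{3.2}, with $Y$ minimal, and let $E$ be the minimal resolution of $M$. If the global dimension is $d$, then $E^{-n}=0$ for $n>d$, and we take $K=Y'=\rho_0E$.

In case (b), choose $d,r\ge0$ such that $R^it=0$ for $i>d$ and $R^it(\Lambda)_j=0$ for $i+j>r$. Truncating an injective bimodule resolution of $\Lambda$ at step $d$ gives a resolution $I=(I^0\to\cdots\to I^d)$ by bimodules which are $t$-acyclic as right modules. Put $\Gamma=t(I)$.

Let $P$ be the Koszul resolution of the right module $\kk$. Since $t$ has finite cohomological dimension, $P\otimes_\Lambda\Gamma=t(P\otimes_\Lambda I)$ computes $Rt(\kk)$. The map $Rt(\kk)\to\kk$ is an isomorphism, because the $\kk$-dual of the left Koszul resolution is an injective resolution of $\kk$ by torsion modules. Hence, writing $\Gamma X=\Gamma\otimes^L_\Lambda X$, the natural map $\Gamma X\to X$ becomes an isomorphism after applying $\kk\otimes^L_\Lambda-$.

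Put $Z=E/\rho_rE$. For any complex $W$ we have
\begin{equation}\label{eq:vanish}
\Hom_{\D(\Lambda)}(W,Z)=0\quad\text{if}\quad\Tor_n(\kk,W)_{n+a}=0\text{ for all $n$ and all $a>r$}.
\end{equation}
Indeed, $Z$ is the inverse limit of its quotients $Z/Z_{>j}$ by the parts of internal degree greater than $j$. Each quotient, and its shift by $[-1]$, is a finite extension of copies of $\kk$ placed in bidegrees $(p,q)$ with $p+q>r$. The space of morphisms from $W$ to such a copy is dual to $\Tor_{-p}(\kk,W)_q=0$. Now use the Milnor exact sequence.

Let $K=\tau_dY$. We must lift the induced morphism $K\to M$ to $Y'=\rho_rE$, that is, show that $K\to M\to Z$ is zero. By \eqref{eq:vanish} for the cone of $\Gamma K\to K$, it is enough to show that $\Gamma K\to M\to Z$ is zero. Since $\sup M\le0$, this morphism factors through $W=\tau_0\Gamma K$.

The fibre of $Y\to K$ has homology only in homological degrees greater than $d$, and $\Gamma$ has homology only in homological degrees at least $-d$. Hence $W\cong\tau_0\Gamma Y$. The choice of $r$ and the equality $Y=\rho_0Y$ give $\HH_n(\Gamma Y)_{n+a}=0$ for $a>r$, so the same holds for $W$. Since $P$ is linear, $W$ satisfies the hypothesis of \eqref{eq:vanish}. This completes the proof.
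\end{proof}

\section{Koszul duality for unbounded complexes}

\subsection{}\label{4.1}
Let $A_0$ be a bialgebra. Let $H$ be a graded right $A_0$-module algebra which is quadratic, with $H_0=\kk$ and $\dim H_1<\infty$. Put $B=H^!$; it is a left $A_0^{\mathrm{cop}}$-module algebra \cite[Lemma~3.5]{GM}. The algebras $A=A_0\otimes H$ and $\Ad=B\otimes A_0$ have the cross relations
\[
ha=a_{(1)}(h\triangleleft a_{(2)}),\qquad ab=(a_{(2)}\triangleright b)a_{(1)}\qquad(a\in A_0,\ h\in H,\ b\in B).
\]
Let $x_\alpha$ and $\xi_\alpha$ be dual bases of $H_1$ and $B_1$. For a complex $M$ of $A$-modules and a complex $N$ of $\Ad$-modules, set
\begin{align*}
(FM)^t_s&=\bigoplus_{j\ge0}B_j\otimes M^{t+s-j}_{j-s},&
d(b\otimes m)&=b\otimes dm+(-1)^p\sum_\alpha b\xi_\alpha\otimes x_\alpha m,\\
(GN)^p_q&=\prod_{i\ge0}\Hom_\kk(H_i,N^{p+q+i}_{-q-i}),&
(df)(h)&=d(f(h))-(-1)^p\sum_\alpha\xi_\alpha f(x_\alpha h).
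\end{align*}
Here $p$ is the cohomological degree of $m$ or $f$. The module structures are those of $\Ad\otimes_{A_0}M$ and $\Hom_{A_0}(A,N)$.

The differentials square to zero because $\sum\xi_\alpha\xi_\beta\otimes x_\beta x_\alpha=0$. The cross relations and the identity $\sum\xi_\alpha\otimes(x_\alpha\triangleleft a)=\sum(a\triangleright\xi_\alpha)\otimes x_\alpha$ show that $m\mapsto\sum\xi_\alpha\otimes x_\alpha m$ and $f\mapsto\sum\xi_\alpha f(x_\alpha)$ are $A_0$-linear. So the differentials are linear over $\Ad$ and $A$, respectively.

The tensor-Hom adjunction gives $\Hom^\bullet(FM,N)\cong\Hom^\bullet(M,GN)$, with unit $\eta(m)(h)=1\otimes hm$ and counit $\varepsilon(b\otimes f)=bf(1)$. For $A_0=\kk$ this is the adjoint pair of \cite{Fl}. On the complexes considered in \cite{GM}, $F$ and $G$ are the functors of \cite[\S\S4.2--4.3]{GM}, up to sign and shift conventions. All of $F$, $G$, $\eta$ and $\varepsilon$ commute with forgetting the action of $A_0$.

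\subsection{}\label{4.2}
For modules $M$ and $N$ placed in cohomological degree $0$, write $\mathsf I^\bullet(M)=GFM$ and $\mathsf P^\bullet(N)=FGN$. For arbitrary complexes we have
\begin{equation}\label{eq:double}
\begin{aligned}
(GFM)^p_s&=\prod_i\bigoplus_j\Hom_\kk(H_i,B_j\otimes M^{p-j}_{s+i+j}),\\
(FGN)^p_s&=\bigoplus_j\prod_iB_j\otimes\Hom_\kk(H_i,N^{p+i}_{s-i-j}).
\end{aligned}
\end{equation}
Interchanging sum and product in the first line gives the direct sum totalization of the double complex $\mathsf I^j(M^p)$. In the second line it gives the product totalization of $\mathsf P^{-i}(N^p)$. The obstruction to the duality comes from this interchange.

Call a class $\C$ of $A_0$-modules \emph{admissible} if it has two properties. First, it is closed under direct sums, products, direct summands, $\Hom_{A_0}(A_i,-)$ and $\Ad_j\otimes_{A_0}-$. Second, for $X\in\C$, regarded as a module concentrated in degree $0$, the augmented complexes $X\to\mathsf I^\bullet(X)$ and $\mathsf P^\bullet(X)\to X$ are contractible over $A_0$.

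Over $\kk$ these two complexes are the augmented Koszul complexes of $B$ tensored with $X$. If $H$ is Koszul they are exact, so for $A_0=\kk$ the class of all vector spaces is admissible. If $H$ is Koszul and $\C$ satisfies conditions (II) and (IV) of \cite[\S2.6]{GM}, then in each internal degree they are bounded exact complexes with terms in $\C$, and they split by (II). The functors involved commute with sums and products. Hence the closure of such a $\C$ under sums, products and summands is admissible.

\begin{lem}
Let $\C$ be admissible, and let $M$ and $N$ be modules with graded pieces in $\C$. Then $M\to\mathsf I^\bullet(M)$ and $\mathsf P^\bullet(N)\to N$ are contractible as complexes of graded $A_0$-modules.
\end{lem}

\begin{proof}
Fix an internal degree $s$. The first complex is the product, over $q\ge s$, of the parts involving $M_q$. The second is the direct sum, over $q\le s$, of the parts involving $N_q$. In both cases $d=d_0+d_1$, where $d_1$ strictly increases $q$ and $d_0$ is, up to sign, the differential of the complex attached to $X=M_q$ or $X=N_q$. Choose an $A_0$-linear contraction $\sigma$ for $d_0$ which preserves $q$. Then $d\sigma+\sigma d=1+\nu$, where $\nu$ strictly increases $q$. The series $\sum(-\nu)^n$ converges in the first case and is locally finite in the second. So $1+\nu$ is a null-homotopic automorphism, and the complex is contractible.
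\end{proof}

\subsection{}\label{4.3}
We first record what holds without tameness. Call a module \emph{$\C$-injective} if it is a summand of a coinduced module $\Hom_{A_0}(A,W)$, and \emph{$\C$-projective} if it is a summand of $\Ad\otimes_{A_0}W$, where $W$ has graded pieces in $\C$. Consider the following conditions, in which $m$ may depend on the complex:
\begin{align}
M^p_q&=0\quad\text{whenever $p<-m$ and $p+q>m$},\label{eq:up}\\
N^p_q&=0\quad\text{whenever $p>m$ and $p+q<-m$}.\label{eq:down}
\end{align}

\begin{prop}
Let $H$ be Koszul and $\C$ admissible. Then $F$ and $G$ are mutually inverse equivalences between the homotopy category of complexes of $\C$-injective modules satisfying \eqref{eq:up} and that of complexes of $\C$-projective modules satisfying \eqref{eq:down}.
\end{prop}

The conditions in \cite{GM} are \eqref{eq:up} and \eqref{eq:down} with ``or'' in place of ``and''. So the equivalence proved there is a restriction of this one.

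\begin{proof}
The formulas in \S\ref{4.1} show that $F$ and $G$ map the two categories into each other. Under \eqref{eq:up} and \eqref{eq:down}, for fixed $p$ and $s$, the terms in \eqref{eq:double} vanish when $i$ and $j$ are both large. So sum and product may be interchanged.

The cone $Z$ of $\eta_M$ is therefore the direct sum totalization of $M\to\mathsf I^0(M)\to\mathsf I^1(M)\to\cdots$. The terms of $Z$ are $\C$-injective. By Lemma~\ref{4.2}, the functor $\Hom^\bullet(-,Z)$ takes this sequence to an exact sequence of complexes. By (F3), $\Hom^\bullet(Z,Z)$ is acyclic, so $Z$ is contractible.

Likewise, the cone $Z'$ of $\varepsilon_N$ is the product totalization of $\cdots\to\mathsf P^{-1}(N)\to\mathsf P^0(N)\to N$. The same argument with $\Hom^\bullet(Z',-)$ shows that it is contractible.
\end{proof}

\subsection{}\label{4.4}
In this subsection and the next, $A_0=\kk$. We begin with the counit. The reduction to duals of complexes of finite type is modelled on \cite{N}.

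\begin{prop}
Let $H$ be Koszul. Then $\varepsilon_P:FGP\to P$ is a homotopy equivalence for every $P\in\K(\Proj B)$ if and only if $B$ is right tame.
\end{prop}

\begin{proof}
By (F2), $\varepsilon_P$ is a homotopy equivalence if and only if the internal degree zero part of $L\otimes_B\varepsilon_P$ is a quasi-isomorphism for every finitely presented right module $L$. We compute this map.

Multiplying the summand $B\otimes H_i^*\otimes N_q$ by $(-1)^{iq}$ identifies $\mathsf P^\bullet(N)$ with $\mathbb B\otimes_BN$. Here $\mathbb B$ is the Koszul complex of bimodules, with $\mathbb B^{-i}=B\otimes H_i^*\otimes B$ and $H_i^*$ placed in degree $i$. By Lemma~\ref{4.2} it resolves $B$, and the resolution splits as a complex of left modules. So $E'=L\otimes_B\mathbb B$ is a free resolution of $L$, with
\[
\rho_cE'^{-i}=L_{\le c}\otimes H_i^*\otimes B.
\]
For any free resolution $E$ of $L$, define a complex $E\boxtimes P$ by
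\[
(E\boxtimes P)^p=\bigcup_c\ \prod_{i\ge0}(\rho_cE^{-i}\otimes_BP^{p+i})_0 .
\]
By \eqref{eq:rows} it is a subcomplex of the product totalization, and chain maps and homotopies of resolutions act on it. Since each $L_{\le c}$ is finite dimensional, \eqref{eq:double} gives $(L\otimes_BFGP)_0=E'\boxtimes P$. We may replace $E'$ by the homotopy equivalent minimal resolution $E$. The map in question becomes the augmentation
\[
\mu_P:E\boxtimes P\to(L\otimes_BP)_0.
\]

If $P=R^*$ for a complex $R$ of right modules of finite type, then $\mu_P$ is the map
\[
\textstyle\bigcup_c\Hom^\bullet(R,\rho_cE)\to\Hom^\bullet(R,L).
\]
By Lemma~\ref{3.1}, all these maps are quasi-isomorphisms if and only if $B$ is right tame.

It remains to pass from the complexes $R^*$ to an arbitrary $P$. Adding a contractible complex, we may assume that the terms of $P$ are free, and we fix homogeneous bases. Consider the subcomplexes $P'\subset P$ which vanish in cohomological degrees $p\ll0$ and whose terms are each generated by finitely many basis elements. They form a directed set, and each has the form $R^*$.

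An element of $(E\boxtimes P)^p$ involves finitely many basis elements from each of $P^p,P^{p+1},\dots$ and no others. Enlarging these finite sets successively, starting in degree $p$, we obtain a subcomplex $P'$ containing all of them. So $\mu_P$ is the directed union of the maps $\mu_{P'}$. It is a quasi-isomorphism if they are.
\end{proof}

\subsection{}\label{4.5}
The behaviour of $F$ is governed by the tameness of $H$.

\begin{lem}
\begin{enumerate}[{\rm(a)}]
\item If $N$ is contraacyclic, then $GN$ is contractible. If $M$ is weakly coacyclic, then $FM$ is contractible.
\item If $H$ is Koszul and left tame, and $FM$ is contractible, then $M$ is weakly coacyclic.
\item Let $H$ be Koszul. If $F$ induces a fully faithful functor from $\K(H)$ modulo the weakly coacyclic complexes to $\K(\Proj B)$, then $H$ is left tame.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F'$ and $G'$ be the functors of \S\ref{4.1} for the quadratic algebra $B^\op$, whose dual is $H^\op$. Let $L$ be a complex of right $B$-modules. Up to a shift and a choice of signs, $(L\otimes_BFM)_s$ and $(F'L\otimes_HM)_{-s}$ are the direct sum totalization of the same triple complex $L^{p'}_{q+s}\otimes M^p_q$. Hence
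\begin{equation}\label{eq:pair}
L\otimes_BFM\text{ is acyclic}\iff F'L\otimes_HM\text{ is acyclic}.
\end{equation}

The first claim in (a) holds because $\Hom^\bullet(GN,GN)\cong\Hom^\bullet(FGN,N)$ is acyclic. The second follows from \eqref{eq:pair} and (F2).

For (b), apply Proposition~\ref{4.4} to $B^\op$. It shows that every complex $P$ of projective right $H$-modules is homotopy equivalent to $F'L$, where $L=G'P$. So $P\otimes_HM$ is acyclic by \eqref{eq:pair}.

For (c), suppose that a complex $R$ violates the definition of tameness. Let $E$ be the minimal resolution of $M=\HH_0(R)$, and lift the augmentation to $R\to E$. For no $c$ is the induced map $f_c:R\to E/\rho_cE$ null-homotopic.

For each $n$, the partial null-homotopies of $f_c$ defined on $R^0,\dots,R^{-n+1}$ form a finite dimensional affine space. An inverse sequence of nonempty finite dimensional affine spaces has nonempty limit. So one of these spaces is empty, say for $n=n_c$. Then the map from $R$ to the bounded complex
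\[
X_c=\tau_{n_c}(E/\rho_cE)
\]
is not null-homotopic.

The map $\tau_{n_c}E\to M$ has a bounded acyclic cone. So $M\leftarrow\tau_{n_c}E\to X_c$ defines a morphism $u_c:M\to X_c$ in the quotient category. We have $(X_c)^p_q=0$ for $p+q\le c$, so $FX_c$ lives in cohomological degrees greater than $c$. Therefore
\[
\textstyle F\bigl(\bigoplus_{c\ge0}X_c\bigr)=\bigoplus_{c\ge0}FX_c=\prod_{c\ge0}FX_c.
\]
By full faithfulness there is a morphism $u:M\to\bigoplus_{c\ge0}X_c$ with components $u_c$.

The functor $\theta=\HH^0(R^*\otimes_H-)_0$ is defined on the quotient category and commutes with direct sums of complexes. On bounded complexes it equals $\Hom_{\K(H)}(R,-)$. So $\theta(u)$ sends the augmentation to an element of $\bigoplus_c\Hom_{\K(H)}(R,X_c)$ all of whose components are nonzero. This is impossible.
\end{proof}

\subsection{}\label{4.6}
We return to an arbitrary bialgebra $A_0$. Let $\D^{\mathrm{wco}}(A)$ be the quotient of $\K(A)$ by the complexes which are weakly coacyclic over $H$. Let $\D^{\mathrm{ctr}}(\Ad)$ be the quotient of $\K(\Ad)$ by the complexes which are contraacyclic over $H^!$. These are semiderived categories in the spirit of \cite{P2}, and their definitions do not involve $F$ or $G$. By Lemma~\ref{4.5}(a), the Koszul functors descend to an adjoint pair
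\begin{equation}\label{eq:adj}
F:\D^{\mathrm{wco}}(A)\rightleftarrows\D^{\mathrm{ctr}}(\Ad):G .
\end{equation}
We can now prove our main result.

\begin{thm}
Let $H$ be a quadratic algebra with $H_0=\kk$ and $\dim H_1<\infty$. The following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item for every bialgebra $A_0$ and every structure of a graded right $A_0$-module algebra on $H$, the functors \eqref{eq:adj} are mutually inverse equivalences;
\item the functors \eqref{eq:adj} are mutually inverse equivalences for $A_0=\kk$;
\item $H$ is Koszul, $H$ is left tame and $H^!$ is right tame.
\end{enumerate}
These conditions hold if $H$ is Koszul and left uniformly tame. The latter is the case if $H$ is Koszul and one of $H$, $H^!$ is commutative, or is noetherian with a balanced dualizing complex, or has finite global dimension.
\end{thm}

\begin{proof}
The pair \eqref{eq:adj} is an equivalence if and only if the cones of all $\eta_M$ are weakly coacyclic over $H$ and the cones of all $\varepsilon_N$ are contraacyclic over $B$. These cones are compatible with forgetting $A_0$. So (a) and (b) are equivalent, and we may assume that $A_0=\kk$.

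Assume (b). The cone of $\varepsilon_\kk$ is the augmented Koszul complex of $B$, and it is acyclic. By \cite[Theorem~2.6.1, Proposition~2.9.1]{BGS}, $B$ and $H$ are Koszul. For $P\in\K(\Proj B)$, the cone of $\varepsilon_P$ is a contraacyclic complex of projectives, so it is contractible. By Proposition~\ref{4.4}, $B$ is right tame. By (F1) and Lemma~\ref{4.5}(c), $H$ is left tame.

Assume (c). Given $N$, choose $P\to N$ as in (F1). Then $FGP\to FGN$ is a homotopy equivalence by Lemma~\ref{4.5}(a), and so is $\varepsilon_P$ by Proposition~\ref{4.4}. Hence $\varepsilon_N$ has a contraacyclic cone. Given $M$, the map $F\eta_M$ is a right inverse of the homotopy equivalence $\varepsilon_{FM}$. So $F$ takes the cone of $\eta_M$ to a contractible complex, and this cone is weakly coacyclic by Lemma~\ref{4.5}(b). This proves (b).

The final assertions follow from Proposition~\ref{3.2}(a),(b) and from Proposition~\ref{3.3}, applied to $H$ or to $(H^!)^\op$.
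\end{proof}

\subsection{}\label{4.7}
Finally, we restate the theorem in terms of injective and projective modules. Consider the following condition.
\begin{itemize}
\item[$(*)$] $H$ satisfies Theorem~\ref{4.6}(c), and every weakly coacyclic complex of $H$-modules is coacyclic.
\end{itemize}
By Proposition~\ref{3.2}, it holds for all left uniformly tame Koszul algebras, and so for all the classes listed in Theorem~\ref{4.6}. For left coherent $H$ it is equivalent to Theorem~\ref{4.6}(c). We do not know whether the first half of $(*)$ implies the second in general.

\begin{cor}
\begin{enumerate}[{\rm(a)}]
\item The functors $F$ and $G$ are mutually inverse equivalences between $\K(\Inj H)$ and $\K(\Proj H^!)$ if and only if $(*)$ holds.
\item Suppose that $(*)$ holds and that $A_0$ is a Hopf algebra whose trivial module has finite projective dimension. Then $\K(\Inj A)\simeq\K(\Proj\Ad)$.
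\end{enumerate}
\end{cor}

\begin{proof}
If $(*)$ holds, the equivalence in (a) follows from Theorem~\ref{4.6} and (F1). Conversely, assume that equivalence. By Lemma~\ref{4.5}(a), weakly coacyclic complexes of injectives are contractible. Together with (F1), this gives the second half of $(*)$ and condition (b) of Theorem~\ref{4.6}.

For (b), it suffices by (F1) to show that coacyclicity over $A$ and contraacyclicity over $\Ad$ can be tested over $H$ and $B$, respectively. Restriction preserves both properties, because coinduction preserves injectives and induction preserves projectives.

For the converse, let $T$ be an $A_0$-module and $X$ a complex over $A$ or $\Ad$. Then $T\otimes X$ is a complex over the same algebra, with $a(v\otimes x)=a_{(1)}v\otimes a_{(2)}x$ and with $H$ or $B$ acting on $X$ only. Since $A_0$ has an antipode, the map $a\otimes x\mapsto a_{(1)}\otimes a_{(2)}x$ is bijective, and so is the multiplication $A_0\otimes B\to\Ad$. Hence $A_0\otimes X$ is isomorphic to $A\otimes_HX$ or to $\Ad\otimes_BX$, respectively. Fix a finite projective resolution $T_\bullet\to\kk$ over $A_0$.

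Let $X$ be coacyclic over $H$. Since $A$ is a free right $H$-module, injective $A$-modules are injective over $H$. So $A\otimes_HX$ is coacyclic over $A$. The same follows for each $T_i\otimes X$, and then for $X$ by the two-out-of-three property.

Let $X$ be contraacyclic over $B$. By (F1) we may assume that its terms are projective over $\Ad$, and hence over $B$. Then $X$ is contractible over $B$. So $\Ad\otimes_BX$ and all the $T_i\otimes X$ are contractible over $\Ad$, and $X$ is contraacyclic over $\Ad$.
\end{proof}

\section{Examples}

\subsection{}
Let $\mathfrak g$ be a finite dimensional complex Lie algebra and $V=V_{\bar0}\oplus V_{\bar1}$ a finite dimensional $\mathbb Z/2$-graded $\mathfrak g$-module. The enveloping algebra of the Lie superalgebra $\mathfrak g\ltimes V$ is $A=U(\mathfrak g)\ltimes H$, where $H=S(V_{\bar0})\otimes\bigwedge V_{\bar1}$. The algebra $H$ is Koszul. It is finite over its central subalgebra $S(V_{\bar0})$, so it satisfies Proposition~\ref{3.3}(b). Hence $\K(\Inj A)\simeq\K(\Proj\Ad)$, with arbitrary $\mathfrak g$-modules as graded pieces. The generalized Takiff algebras of \cite{GM} are the case $V_{\bar1}=0$. If both summands of $V$ are nonzero, then $H$ and $H^!$ both have infinite global dimension.

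\subsection{}
The same conclusion holds for any commutative Koszul algebra $H$ on which $\mathfrak g$ acts by degree preserving derivations. Examples are the homogeneous coordinate rings $\bigoplus_nV(n\lambda)$ of flag varieties, which are Koszul by \cite{IM}. The bounded duality in \cite[Theorem~B]{Y} assumes that all finitely generated $H$-modules have finite linearity defect, which forces $H^!$ to be coherent. No such assumption is needed here. The tameness of $H^!$ also shows that, over the dual of a commutative Koszul algebra, every module with a resolution of finite type has finite regularity.

\subsection{}\label{5.3}
The last example shows that tameness cannot be omitted from Theorem~\ref{4.6}. It also shows that \eqref{eq:up} and \eqref{eq:down} cannot be omitted from Proposition~\ref{4.3}. We use the non-periodic linear complex over a quantum exterior algebra which is familiar from \cite{S}.

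\begin{prop}
Suppose that $\kk^\times$ contains an element $\zeta$ of infinite order. Then there are a Koszul algebra $H$ with $\dim H_1=4$ and a finitely generated $H$-module $M$ such that
\[
\dim\Tor_n^H(\kk,M)<\infty\quad\text{and}\quad\Tor_n^H(\kk,M)_{2n}\ne0\qquad\text{for all }n\ge1.
\]
In particular, $H$ is not left tame, and $F:\K(\Inj H)\to\K(\Proj H^!)$ is not an equivalence.
\end{prop}

\begin{proof}
Let $B$ be generated by $x,y,z,w$ subject to
\begin{gather*}
x^2=y^2=0,\qquad yx=-\zeta xy,\qquad xz=zx,\qquad\zeta yz=zy,\\
(x+y)w=0,\qquad wx=wy=wz=w^2=0.
\end{gather*}
The first line defines an Ore extension $C=\Omega[z]$ of the algebra $\Omega$ with basis $1,x,y,xy$. The algebra $B$ is the square zero extension $C\oplus Cw$, where $Cw\cong C/C(x+y)$ has trivial right action. So $B$ has the basis
\[
z^m,\quad z^mx,\quad z^my,\quad z^mxy,\quad z^mw,\quad z^mxw\qquad(m\ge0).
\]
These are exactly the words which avoid the leading monomials of the ten relations for the degree-lexicographic order with $w>y>x>z$. Thus $B$ has a PBW basis and is Koszul by \cite{Pr}. Put $H=B^!$.

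Let $u_a=x+\zeta^ay$ for $a\in\mathbb Z$. Then
\[
u_au_{a+1}=0,\qquad u_az^m=z^mu_{a-m},\qquad u_aw=(\zeta^a-1)yw,\qquad u_ayw=0.
\]
Define a complex $Y$ of right $B$-modules as follows. For $a\ge0$, the term $Y^{-a}$ is free on one generator of degree $a$, and $Y^{-a-1}\to Y^{-a}$ is left multiplication by $u_a$. This is a minimal complex in $\Q(B^\op)$.

As a left $\Omega$-module, $B$ is the direct sum of the free module $C$ and the modules $N_m$ with bases $z^mw,z^myw$, for $m\ge0$. The right annihilator of $u_a$ in $\Omega$ is $u_{a+1}\Omega$. So $C$ contributes nothing to $\HH_a(Y)$ for $a\ge1$. On $N_m$ the element $u_a$ acts by
\[
z^mw\mapsto(\zeta^{a-m}-1)z^myw,\qquad z^myw\mapsto0.
\]
This map has rank one if $a\ne m$ and is zero if $a=m$. Hence, for $a\ge1$, the space $\HH_a(Y)$ has the basis $z^{a-1}w$, $z^ayw$, in internal degrees $2a$ and $2a+2$.

Choose $M\in\Q(H)$ with $\mathbb DM\cong Y$. Since $Y$ is linear, the second equality in \eqref{eq:swap} shows that $M$ is a module. By the first, $\Tor_n^H(\kk,M)_{n+a}$ is finite dimensional, vanishes unless $a\in\{0,n-2,n\}$, and is nonzero for $a=n\ge1$. So $M$ has a resolution of finite type and infinite regularity. The last assertion follows from \S\ref{3.1} and Corollary~\ref{4.7}(a).
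\end{proof}

The duality also fails for $B^\op$, since its dual $H^\op$ is not right tame. The graded components of $B^\op$ have dimension at most six.

\end{document}
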